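\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\I}{\infty}

\title[Local splitting for Rokhlin actions]
{Local splitting in $K$-theory for Rokhlin actions:\\ a proof by continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella proved that, for a Rokhlin action of a compact group on a unital
$C^*$-algebra $A$, the $K$-groups of the fixed point algebra and of the crossed
product order-embed into those of $A$, and that the embedding splits on finitely
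generated subgroups. We give a short proof of this theorem, including the
naturality of the splittings. The sequence algebra of $A$ is an inductive limit
of algebras that retract equivariantly onto $A$, and all the assertions are
obtained by applying the continuity of $K$-theory to this limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Izumi showed that if a finite group acts with the Rokhlin property on a simple
unital $C^*$-algebra, then the inclusion of the fixed point algebra is injective
on $K$-theory; see Theorem~3.13 in~\cite{Izu}. The Rokhlin property was extended
to compact groups by Hirshberg and Winter \cite{HW}, and in that setting Gardella
obtained the following stronger result. It is Theorem~B in~\cite{Gar}, whose
detailed form consists of Theorems~3.3 and~3.8 and part~(1) of Corollary~3.18
there.

\begin{thmintro}\label{thmA}
(See Theorems~\ref{thm:fixed}, \ref{thm:natural} and~\ref{thm:crossed}.)
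Let $\alpha\colon G\to\Aut(A)$ be an action with the Rokhlin property of a
second-countable compact group on a unital $C^*$-algebra. Then the inclusion
$A^\alpha\to A$ induces an order-embedding
\[K_\ast(A\rtimes_\alpha G)\cong K_\ast(A^\alpha)\hookrightarrow K_\ast(A).\]
It splits on every finitely generated subgroup of $K_\ast(A)$, and the splittings
can be chosen compatibly with a homomorphism that intertwines the Rokhlin maps.
\end{thmintro}

The proof in \cite{Gar} constructs approximately multiplicative maps
$A\to A^\alpha$ from partitions of unity. It then corrects the images of
projections, partial isometries and unitaries, once for the order-embedding and
again for the generators and relations of a given subgroup. Naturality requires
a relative version of the construction. The crossed product is reached through
the saturation of Rokhlin actions, which is Proposition~2.7 in~\cite{GarCP}.

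The shortest earlier route that we know goes through the work of Barlak and
Szab\'o \cite{BS}; see also Theorem~2.11 in~\cite{GarCP}. They show that
$A^\alpha\to A$ and $A\rtimes_\alpha G\to A\otimes\K(L^2(G))$ are sequentially
split (Section~4 in~\cite{BS}), and that sequentially split maps are injective on
the Cuntz semigroup and on $K$-theory, also with finite coefficients (Theorem~2.8
in~\cite{BS}). The Bockstein sequence then shows that $K_\ast(A^\alpha)$ is a
pure subgroup of $K_\ast(A)$, and the structure theorem for finitely generated
abelian groups turns purity into local splittings. On this route the order on
$K_0$ needs its own argument, and naturality does not follow from purity. For
circle actions, the order-embedding and purity are also established
in~\cite{GarT}.

Our aim is to replace these separate steps by one argument, which proves the
following.

\begin{thmintro}\label{thmB}
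(See Theorem~\ref{thm:functor}.)
If $\alpha$ has the Rokhlin property, then every continuous functor from
$G$-algebras to ordered abelian groups sends the inclusion $A\to C(G,A)$ to a
locally split order-embedding.
\end{thmintro}

The point is to write the sequence algebra as the inductive limit of its algebras
of tails, each of which retracts onto $A$. An equality, an inequality, or a map
from a finitely generated group in the limit already occurs at a finite stage,
where the retraction can be applied. Theorem~\ref{thmA} follows by taking
$K$-theory of fixed point algebras and of crossed products. We need no
approximately multiplicative maps, no K\"unneth or Bockstein sequence, no cyclic
decomposition and no saturation theorem. The groups $K_0$ and $K_1$ are treated
together, and $A$ need not be separable. The only properties of $K$-theory that
we use are continuity and, for the crossed product, stability.

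The ingredients are known. The homomorphism $\Phi$ with which the proof begins is
the one used in Section~4 of~\cite{BS} and in Lemma~2.4 of~\cite{GarCP}.
Presenting a sequence algebra as an inductive limit is a familiar device in the
theory of semiprojectivity, and it is used for that purpose in Section~4
of~\cite{Gar}. That direct limits of split monomorphisms are pure is a classical
principle of algebra; see Chapter~2 in~\cite{AR}. Our contribution is to observe
that this principle, applied to the equivariant inductive system, accounts for
all of Theorem~\ref{thmA}.

Theorem~\ref{thmB} is proved in Section~2, and Theorem~\ref{thmA} in Section~3.
Throughout, $G$ is a second-countable compact group with normalized Haar measure.
A \emph{$G$-algebra} is a unital $C^*$-algebra with a continuous action of $G$,
and \emph{morphisms} of $G$-algebras are unital equivariant homomorphisms. An
\emph{ordered group} is an abelian group with a distinguished submonoid of
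positive elements; we do not require the order to be antisymmetric. The positive
elements of $K_0$ are the classes of projections, and $K_1$ is given the positive
cone $\{0\}$.

\section{The Rokhlin property and continuous functors}

This section contains the main argument (Theorem~\ref{thm:functor}). We first fix
the terminology.

Let $(A,\alpha)$ be a $G$-algebra. Write $\ell^\I_\alpha(\N,A)$ for the
$G$-algebra of those bounded sequences in $A$ whose orbit map, for the
coordinatewise action, is norm-continuous. Its quotient by $c_0(\N,A)$ is a
$G$-algebra $A_{\I,\alpha}$, which contains $A$ as the classes of constant
sequences. We give $C(G)$ the left translation action $\Lt$.

\begin{df} (Definition~3.2 in~\cite{HW}; Definition~2.3 in~\cite{Gar}.)
A \emph{Rokhlin map} for $\alpha$ is a morphism
$\varphi\colon C(G)\to A_{\I,\alpha}$ whose range commutes with $A$. If one
exists, then $\alpha$ has the \emph{Rokhlin property}.
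\end{df}

\begin{df}
A positive homomorphism $\theta\colon M\to N$ of ordered groups is an
\emph{order-embedding} if it is injective and $\theta(x)\geq 0$ implies
$x\geq 0$. A \emph{splitting} of $\theta$ on a subgroup $H\subseteq N$ is a group
homomorphism $\pi\colon H\to M$ with $\pi(\theta(x))=x$ for all
$x\in\theta^{-1}(H)$. We call $\theta$ \emph{locally split} if it has a splitting
on every finitely generated subgroup of $N$.
\end{df}

\begin{df}\label{df:cts}
A covariant functor $F$ from $G$-algebras to ordered groups (with positive
homomorphisms) is \emph{continuous} if, for every sequential inductive limit
$D=\varinjlim D_n$, the following hold:
\begin{enumerate}
\item[(C1)] Every element of $F(D)$ comes from some $F(D_m)$.
\item[(C2)] If an element of $F(D_m)$ becomes zero (respectively, positive) in
$F(D)$, then it becomes zero (respectively, positive) in $F(D_n)$ for all
large~$n$.
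\end{enumerate}
\end{df}

These conditions say that $F(D)=\varinjlim F(D_n)$ as ordered groups. They have
two consequences for a finitely generated abelian group $H$:
\begin{enumerate}
\item[(C3)] Every homomorphism $H\to F(D)$ lifts to some $F(D_m)$.
\item[(C4)] Two homomorphisms $H\to F(D_m)$ that become equal in $F(D)$ become
equal in $F(D_n)$ for all large $n$.
\end{enumerate}
Indeed, $H$ is finitely presented. For (C3), apply (C1) to the generators and
then (C2) to the relations. For (C4), apply (C2) to the differences of the values
on the generators.

We give $C(G,A)=C(G)\otimes A$ the diagonal action
$(g\cdot\xi)(h)=\alpha_g(\xi(g^{-1}h))$, and we let $\eta\colon A\to C(G,A)$ be
the morphism $\eta(a)=1\otimes a$. If a Rokhlin map $\varphi$ took its values in
$A$ itself, then $f\otimes a\mapsto\varphi(f)a$ would be a left inverse of
$\eta$, and the next theorem would hold for every functor. Continuity takes care
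of the general case.

\begin{thm}\label{thm:functor}
Let $(A,\alpha)$ be a $G$-algebra with the Rokhlin property, and let $F$ be a
continuous functor. Then $F(\eta)\colon F(A)\to F(C(G,A))$ is a locally split
order-embedding.
\end{thm}

\begin{proof}
Let $\varphi$ be a Rokhlin map. Since its range commutes with $A$ and $C(G)$ is
nuclear, there is a morphism
\[\Phi\colon C(G,A)\to A_{\I,\alpha},\qquad \Phi(f\otimes a)=\varphi(f)a.\]

For $n\in\N$, let $P_n$ be the $G$-algebra of tails $(a_k)_{k\geq n}$ of
sequences in $\ell^\I_\alpha(\N,A)$, and let $P_n\to P_{n+1}$ delete the first
entry. The quotient maps $\kappa_n\colon P_n\to A_{\I,\alpha}$ are compatible and
surjective, and the quotient norm is $\lim_n\sup_{k\geq n}\|a_k\|$. Hence
\[A_{\I,\alpha}=\varinjlim P_n.\]
Let $d_n\colon A\to P_n$ be the inclusion as constant sequences, and let
$e_n\colon P_n\to A$ be evaluation at $n$. Both are morphisms, the $d_n$ are
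compatible with the connecting maps, and
\[e_n\circ d_n=\id_A \qquad\mbox{and}\qquad \kappa_n\circ d_n=\Phi\circ\eta.\]
Set $\theta=F(\eta)$.

\emph{Order-embedding.} Let $x\in F(A)$, and suppose that $\theta(x)$ is zero
(respectively, positive). Then so is $F(\Phi)(\theta(x))$, which is the image of
$F(d_1)(x)$ in the limit. By (C2), so is $F(d_n)(x)$ for large $n$, and therefore
so is $x=F(e_n)(F(d_n)(x))$.

\emph{Local splitting.} Let $H\subseteq F(C(G,A))$ be a finitely generated
subgroup. By (C3), the map $F(\Phi)|_H$ lifts to a homomorphism
$\sigma_m\colon H\to F(P_m)$ for some $m$. For $n\geq m$, let
$\sigma_n\colon H\to F(P_n)$ be its composition with the connecting map, and set
\begin{equation}\label{eq:pi}
\pi_n=F(e_n)\circ\sigma_n\colon H\to F(A).
\end{equation}
The group $\theta^{-1}(H)$ is finitely generated, because $\theta$ embeds it in
$H$. On this group, $\sigma_m\circ\theta$ and $F(d_m)$ both become
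$F(\Phi)\circ\theta$ in the limit. By (C4), we have $\sigma_n\circ\theta=F(d_n)$
on $\theta^{-1}(H)$ for all large $n$. Composing with $F(e_n)$ shows that $\pi_n$
is a splitting on $H$ for all large $n$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory of fixed point algebras and crossed products}

We now deduce Theorem~\ref{thmA}. Fix $j\in\{0,1\}$. We use the continuity of
$K$-theory: the functor $K_j$ satisfies (C1) and (C2) for every sequential
inductive limit of $C^*$-algebras. The algebras need not be separable, and the
connecting maps need not be injective; see Theorem~6.3.2 and Proposition~8.2.7
in~\cite{RLL}.

\subsection{Fixed point algebras}
We write $D^G$ for the fixed point algebra of a $G$-algebra $D$, and
$\iota\colon A^\alpha\to A$ for the inclusion.

\begin{thm}\label{thm:fixed}
Let $(A,\alpha)$ be a $G$-algebra with the Rokhlin property. Then
$K_j(\iota)\colon K_j(A^\alpha)\to K_j(A)$ is a locally split order-embedding.
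\end{thm}

\begin{proof}
If $D=\varinjlim D_n$, then $\varinjlim D_n^G\to D^G$ is isometric, since both
limit norms are given by the same formula. It has dense range, since averaging
over $G$ is contractive and commutes with the maps $D_n\to D$. It is therefore an
isomorphism, and the functor $F(D)=K_j(D^G)$ is continuous.

A function $\xi\in C(G,A)$ is fixed exactly when $\xi(h)=\alpha_h(\xi(1))$ for
all $h\in G$. Thus evaluation at the unit is an isomorphism
$\ev_1\colon C(G,A)^G\to A$, and $\ev_1\circ\eta|_{A^\alpha}=\iota$. This
identifies $F(\eta)$ with $K_j(\iota)$, so Theorem~\ref{thm:functor} applies.
\end{proof}

Naturality can be read off from formula \eqref{eq:pi}. Theorem~3.8 in~\cite{Gar}
is the case of the next result in which $\mu$ is an inclusion and $\tau$ is
surjective.

\begin{thm}\label{thm:natural}
Let $(A,\alpha)$ and $(B,\beta)$ be $G$-algebras with Rokhlin maps $\varphi_A$
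and $\varphi_B$. Let $\tau\colon G\to G$ be a continuous group homomorphism, and
let $\mu\colon A\to B$ be a unital homomorphism such that
\[\beta_g\circ\mu=\mu\circ\alpha_{\tau(g)}
\qquad\mbox{and}\qquad
\mu_\I(\varphi_A(f))=\varphi_B(f\circ\tau)\]
for all $g\in G$ and $f\in C(G)$, where
$\mu_\I\colon A_{\I,\alpha}\to B_{\I,\beta}$ is induced by $\mu$. Let
$H\subseteq K_j(A)$ be a finitely generated subgroup, and set
$\widetilde H=K_j(\mu)(H)$. Then there are splittings
$\pi^A\colon H\to K_j(A^\alpha)$ and $\pi^B\colon\widetilde H\to K_j(B^\beta)$
such that
\[K_j(\mu|_{A^\alpha})\circ\pi^A=\pi^B\circ K_j(\mu)|_H
\colon H\to K_j(B^\beta).\]
\end{thm}

\begin{proof}
Let $F(D)=K_j(D^G)$. Carry out the proof of Theorem~\ref{thm:functor} for $(A,H)$
and for $(B,\widetilde H)$, marking the resulting objects with $A$ and $B$. Let
$\mu_n\colon P_n^A\to P_n^B$ apply $\mu$ to each entry, and define
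$\nu\colon C(G,A)\to C(G,B)$ by $\nu(\xi)=\mu\circ\xi\circ\tau$. Each map
$\rho\in\{\mu,\mu_n,\mu_\I,\nu\}$ satisfies $g\cdot\rho(x)=\rho(\tau(g)\cdot x)$,
so it preserves fixed points and $F(\rho)$ is defined. Since
$\nu(\xi)(1)=\mu(\xi(1))$, evaluation at the unit identifies $F(\nu)$ with
$K_j(\mu)\colon K_j(A)\to K_j(B)$.

The hypothesis on the Rokhlin maps gives $\mu_\I\circ\Phi^A=\Phi^B\circ\nu$ on
elementary tensors, and hence everywhere. Choose $m$ such that $\sigma_m^A$ and
$\sigma_m^B$ are both defined. Then the two homomorphisms
\[F(\mu_m)\circ\sigma_m^A,\quad \sigma_m^B\circ F(\nu)|_H
\colon\ H\to F(P_m^B)\]
become equal in $F(B_{\I,\beta})$. By (C4), we have
$F(\mu_n)\circ\sigma_n^A=\sigma_n^B\circ F(\nu)|_H$ for all large $n$. Composing
with $F(e_n^B)$ and using $e_n^B\circ\mu_n=\mu\circ e_n^A$, we get
$F(\mu)\circ\pi_n^A=\pi_n^B\circ F(\nu)|_H$. Take $\pi^A=\pi_n^A$ and
$\pi^B=\pi_n^B$ for a sufficiently large $n$.
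\end{proof}

\subsection{Crossed products}
Here we use three more standard facts, none of which involves the Rokhlin
property.
\begin{enumerate}
\item[(a)] If $D=\varinjlim D_n$ as $G$-algebras, then
$D\rtimes G=\varinjlim(D_n\rtimes G)$. Indeed, a nondegenerate representation of
either side amounts to a unitary representation $u$ of $G$ together with
compatible unital representations of the $D_n$ that are covariant for $u$.
\item[(b)] Multiplication operators and the left regular representation $\lambda$
give an isomorphism
$(C(G)\otimes A)\rtimes_{\Lt\otimes\id}G\cong\K(L^2(G))\otimes A$; see Lemma~2.75
and Theorem~4.24 in~\cite{Wil}.
\item[(c)] If $p\in\K(L^2(G))$ is a projection of rank one, then
$a\mapsto p\otimes a$ induces an isomorphism of ordered groups
$K_j(A)\to K_j(\K(L^2(G))\otimes A)$; see Sections~6.4 and~8.2 in~\cite{RLL}.
\end{enumerate}

For a $G$-algebra $D$, let $c_D\colon D^G\to D\rtimes G$ send $x$ to the constant
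function with value $x$ in the convolution algebra $L^1(G,D)$. This is a
homomorphism, natural in $D$; it is the corner embedding of Rosenberg~\cite{Ros}.

\begin{thm}\label{thm:crossed}
Let $(A,\alpha)$ be a $G$-algebra with the Rokhlin property.
\begin{enumerate}
\item There is a locally split order-embedding
$r\colon K_j(A\rtimes_\alpha G)\to K_j(A)$, natural in $(A,\alpha)$, such that
$r\circ K_j(c_A)=K_j(\iota)$.
\item The map $K_j(c_A)\colon K_j(A^\alpha)\to K_j(A\rtimes_\alpha G)$ is an
isomorphism of ordered groups.
\end{enumerate}
\end{thm}

\begin{proof}
(1). The automorphism $T$ of $C(G,A)$ given by
$T(\xi)(h)=\alpha_{h^{-1}}(\xi(h))$ carries the diagonal action to
$\Lt\otimes\id$. Under $\ev_1$, $T$ and (b), the map $c_{C(G,A)}$ becomes
$a\mapsto p\otimes a$, where $p=\int_G\lambda_g\,dg$ is the projection onto the
constant functions. By (c), $K_j(c_{C(G,A)})$ is an isomorphism of ordered
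groups. Set
\[r=K_j(\ev_1)\circ K_j(c_{C(G,A)})^{-1}\circ K_j(\eta\rtimes G).\]
Each factor is natural, and naturality of $c$ gives $r\circ K_j(c_A)=K_j(\iota)$.
The functor $D\mapsto K_j(D\rtimes G)$ is continuous by (a), so $r$ is a locally
split order-embedding by Theorem~\ref{thm:functor}.

(2). Since $r$ is positive and $r\circ K_j(c_A)=K_j(\iota)$ is an order-embedding,
$K_j(c_A)$ is an order-embedding. For surjectivity, let $Q(D)$ be the cokernel of
$K_j(c_D)$, with positive cone $\{0\}$. Direct limits commute with cokernels, so
$Q$ is a continuous functor. By Theorem~\ref{thm:functor}, the group $Q(A)$ embeds
in $Q(C(G,A))$, which is zero by the proof of (1).
\end{proof}

The isomorphism in (2) identifies $r$ with $K_j(\iota)$, so the compatible
splittings of Theorem~\ref{thm:natural} are also splittings for the crossed
products. This completes the proof of Theorem~\ref{thmA}.

\end{document}
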